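\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{Theorem}{Theorem}
\theoremstyle{remark}
\newtheorem*{Remark}{Remark}

\DeclareMathOperator{\rk}{rk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HF}{\widehat{HF}}

\numberwithin{equation}{section}

\title{A short proof of the cabling criterion for L-space knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hedden and Hom showed that, for a nontrivial knot $K\subset S^3$, the cable $K_{p,q}$ is an $L$-space knot exactly when $K$ is one and $q/p\geq 2g(K)-1$. We give a short proof, which rests on the fact that $p$ does not divide $2g(K_{p,q})-1$ and uses no cabling formula for any Floer-theoretic invariant.
\end{abstract}

\maketitle

\section{Introduction}

Heegaard Floer homology, due to Ozsv\'ath and Szab\'o \cite{OS3manifolds}, assigns a finitely generated abelian group $\HF(Y)$ to each closed oriented $3$-manifold $Y$. Only the rank of this group will matter here. If $Y$ is a rational homology sphere, the rank is at least $|H_1(Y;\Z)|$, and $Y$ is called an \emph{$L$-space} when equality holds, as it does for lens spaces. Write $S^3_r(K)$ for $r$ surgery on a knot $K\subset S^3$, and $g(K)$ for the Seifert genus. The knot is an \emph{$L$-space knot} if $S^3_n(K)$ is an $L$-space for some integer $n>0$.

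Throughout, $p$ and $q$ are relatively prime integers with $p>1$; in particular $q\neq0$. The cable $K_{p,q}$ is the curve on the boundary of a tubular neighborhood of $K$ representing $p$ Seifert longitudes plus $q$ meridians. Hedden \cite[Theorem 1.10]{Hedden} found a sufficient condition for $K_{p,q}$ to be an $L$-space knot, and Hom \cite{Hom} showed that it is necessary. We give a simpler proof of their result.

\begin{Theorem}
For a nontrivial knot $K\subset S^3$, the cable $K_{p,q}$ is an $L$-space knot exactly when $K$ is an $L$-space knot and $q/p\geq 2g(K)-1$. For the unknot, $K_{p,q}$ is an $L$-space knot exactly when $q\geq -1$.
\end{Theorem}

\noindent The unknot is not singled out in \cite{Hom}, but it needs its own clause: the inequality $q/p\geq -1$ would admit $(p,q)=(3,-2)$, which gives the left-handed trefoil.

Like Hedden and Hom, we use the reducible surgery on $K_{p,q}$, and our proof of sufficiency is Hedden's. For necessity, Hom computes the ranks for both $S^3_{pq}(K_{p,q})$ and $S^3_{q/p}(K)$ and compares them. Since $K$ is not yet known to be an $L$-space knot, this takes a rank formula for more general knots, together with Van Cott's results \cite{VanCott} on the concordance invariant $\tau$ of cables, which build on the Heegaard diagram computations of \cite{Hedden}. We observe that the second rank need not be computed at all. Its parity is enough, and that is determined by ordinary homology. In particular, the results on $\tau$ of cables can be dropped.

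The criterion has also been recovered from $L$-space gluing theorems \cite{Rasmussen} and from a cabling formula for immersed curves \cite{HW}; both routes depend on bordered Floer homology. Two other works are closer to this note. Baldwin and Sivek \cite[Theorem 1.20]{BS} prove the instanton analogue of the theorem, and the genus of a cable and a coprimality argument already appear in their proof. They use a dimension formula valid for all knots and the homeomorphism $S^3_{pq+1}(K_{p,q})\cong S^3_{(pq+1)/p^2}(K)$, and they obtain the inequality and the $L$-space property of $K$ in separate steps. Here both conclusions come from a single congruence. Finally, the idea that a lens space summand imposes a divisibility condition on $2g-1$ is due to Hom, Lidman and Zufelt \cite[Proposition 3.1]{HLZ}. By comparing individual $\mathrm{Spin}^c$ structures, they show that a reducing slope of a hyperbolic $L$-space knot divides $2g-1$. We use a cruder condition of the same kind, visible in the total rank.

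\section{Proof of Theorem}

The idea is as follows. If $K_{p,q}$ is an $L$-space knot and $pq$ is less than $2g(K_{p,q})-1$, then the rank of $\HF(S^3_{pq}(K_{p,q}))$ records the difference. The lens space summand forces this difference to be a multiple of $p$, while the genus formula for cables shows that it is not one.

We need four standard results. The two that concern cables are classical topology.

\begin{enumerate}
\item \label{parity} For a rational homology sphere $Y$, the Euler characteristic of $\HF(Y)$ is $\pm|H_1(Y;\Z)|$ \cite[Proposition 5.1]{OSproperties}. Hence, for every knot $K$,
\[
\rk\HF(S^3_{q/p}(K))\equiv q \pmod 2.
\]

\item \label{sum} There is a homeomorphism $S^3_{pq}(K_{p,q})\cong L(p,q)\,\#\,S^3_{q/p}(K)$ \cite[Corollary 7.3]{Gordon}. The rank of $\HF$ is multiplicative under connected sum \cite[Theorem 1.5]{OSproperties}, so
\[
\rk\HF(S^3_{pq}(K_{p,q}))=p\cdot\rk\HF(S^3_{q/p}(K)).
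\]

\item \label{genus} Schubert's formula \cite{Schubert} states that $g(K_{p,q})=p\,g(K)+\tfrac12(p-1)(|q|-1)$. Thus $K_{p,q}$ is nontrivial unless $K$ is the unknot and $q=\pm1$, and
\[
2g(K_{p,q})-1\equiv -|q|\not\equiv 0 \pmod p.
\]

\item \label{surgery} Let $J\subset S^3$ be a nontrivial knot. By \cite{OSlens} and \cite[Proposition 9.6]{OSrational}:
\begin{enumerate}
\item[(a)] If $J$ is an $L$-space knot, then for every integer $n\neq0$,
\[
\rk\HF(S^3_n(J))=n+2\max(0,\,2g(J)-1-n).
\]
\item[(b)] For a rational number $r>0$, the manifold $S^3_r(J)$ is an $L$-space exactly when $J$ is an $L$-space knot and $r\geq 2g(J)-1$.
\end{enumerate}
\end{enumerate}

\begin{proof}[Proof of the theorem]
We claim that whenever $K_{p,q}$ is nontrivial,
\begin{equation}\label{claim}
K_{p,q}\text{ is an $L$-space knot}\iff q>0\text{ and }S^3_{q/p}(K)\text{ is an $L$-space}.
\end{equation}
If the right side holds, then $pq>0$ and $S^3_{pq}(K_{p,q})$ is an $L$-space by (\ref{sum}). Conversely, suppose that $K_{p,q}$ is an $L$-space knot, and put $m=\max(0,\,2g(K_{p,q})-1-pq)$. By (\ref{sum}) and (\ref{surgery}a),
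\[
\rk\HF(S^3_{q/p}(K))=\frac{pq+2m}{p}=q+2\cdot\frac{m}{p}.
\]
By (\ref{parity}), $m/p$ is an integer. By (\ref{genus}), $p$ does not divide $2g(K_{p,q})-1-pq$, so $m=0$. The rank above therefore equals $q$, which means that $q>0$ and that $S^3_{q/p}(K)$ is an $L$-space. This proves \eqref{claim}.

If $K$ is nontrivial, then so is $K_{p,q}$. Since $2g(K)-1>0$, (\ref{surgery}b) shows that the right side of \eqref{claim} holds exactly when $K$ is an $L$-space knot and $q/p\geq 2g(K)-1$.

If $K$ is the unknot and $q=\pm1$, then $K_{p,q}$ is the unknot, which is an $L$-space knot. If $K$ is the unknot and $|q|>1$, then $K_{p,q}$ is nontrivial and $S^3_{q/p}(K)$ is a lens space, so the right side of \eqref{claim} reduces to $q>0$.
\end{proof}

\begin{Remark}
We used (\ref{surgery}a) for slopes of both signs, so for the reader's convenience we recall the standard count behind it (compare \cite[Section 3]{HLZ}). Take rational coefficients and let $g=g(J)\geq1$. By \cite{OSinteger}, $\HF(S^3_n(J))$ is the homology of the cone of a map $\bigoplus_{s\in\Z}A_s\to\bigoplus_{s\in\Z}B_s$ with components $v_s\colon A_s\to B_s$ and $h_s\colon A_s\to B_{s+n}$. For an $L$-space knot, \cite{OSlens} implies that these vector spaces all have dimension one, that $v_s\neq0$ exactly for $s\geq g$, and that $h_s\neq0$ exactly for $s\leq -g$. So the $2g-1$ spaces $A_s$ with $|s|<g$ split off, and the rest of the cone splits into one summand for each $B_t$. Such a summand contributes $1$ to the rank if $B_t$ is hit twice ($g\leq t\leq n-g$) or not at all ($n-g<t<g$), and contributes $0$ otherwise. The total is $2g-1+|n-(2g-1)|$, which is the number in (\ref{surgery}a).
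\end{Remark}

\end{document}
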